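# The Site Disordered Traveling Salesman Problem at Scaled Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuation correction to the quenched free energy of the site disordered traveling salesman problem when the number of sites and the inverse temperature grow with the number of cities. The result is rigorous, is uniform in the volume, and covers coarse, fully occupied and dilute lattices as well as the continuum. For the random Euclidean problem it gives the first correction to the annealed free energy at temperatures where paths have the same order of length as the optimum.

## I. Introduction

The statistical mechanics of the traveling salesman problem (TSP) is well understood when the distances between cities are independent [1]. Much less is known when the disorder lies in the positions of the cities. Dean, Lancaster and Majumdar [2] found the leading free energy at fixed inverse temperature $\beta$, and observed that on a torus it equals the annealed one. Dean and Lancaster [3] then placed $N$ cities on $M$ sites and computed the Gaussian fluctuations about the saddle point, for equal occupation numbers and with $M$ and $\beta$ fixed.

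At fixed $\beta$ a typical path has length of order $N$. In dimension $d$, lengths of the optimal order $N^{1-1/d}$ require $\beta$ of order $N^{1/d}$ [4], a scaling that the method of [3] excludes. That paper also left open the regime of $N^\alpha$ cities per site and the dilute lattice, and found that the saddle point fails for $N=M$ with short links.

The closest rigorous results concern fixed temperature. McCullagh [5] gave a determinant formula for permanents of doubly stochastic matrices. It was applied to Boltzmann weights in [6], and a version for two random samples appears in [7]. Divoux and Wang [8] proved the corresponding formula for Hamiltonian cycles, for matrices with entries $O(1/N)$ and a fixed spectral gap. Fyodorov and Muirhead [9] let $\beta$ grow, but for unrestricted permutations of a one dimensional lattice. At scaled temperature the largest entries do not tend to zero, the gap closes, and the logarithm of the determinant is of order $N$.

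Here we prove a fluctuation formula that holds in this situation. Its large parameter is $N/\beta^d$, the number of cities within a thermal length, whatever the value of $N/M$. For example, for independent uniform cities in the unit square and $\beta=t\sqrt N$ with $t$ small, it gives

$$
\frac1N\,\mathbb E\log Z=\log\frac{2\pi}{e\,t^2}-c_2t^2+O(t^{2+2/81})+o_N(1),\qquad
c_2=\frac{9\log3-8\log2}{48\pi}+\frac1{48\sqrt3}.
$$

Section II states the result and Section III proves the three estimates on which it rests. Sections IV to VI complete the proof in each regime, and the appendix treats the box.

Several ideas are borrowed. Formal corrections of this type are known for dense polymers and Hamiltonian walks [10] and for Euclidean matching [11]. We use the Gaussian representation of the permanent as in [9], cycle weights as in [12], and Karp's patching of cycles [13]. The upper bound uses the Gaussian domination of Fröhlich and Park, much as in Kennedy's work on Debye–Hückel theory [14].

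## II. Formalism

The sites form a regular cubic lattice of $M$ points on the unit torus in dimension $d$. We allow $M=\infty$, meaning the whole torus. A path is an ordering $\sigma$ of the cities $x_1,\dots,x_N$, together with a straight segment from each city to the next and from the last to the first. Segments may wind around the torus. Writing $D$ for the total length,

$$
Z=\sum_{\rm paths}e^{-\beta D}=\sum_{\sigma}\prod_{m=1}^NB(x_{\sigma_m}-x_{\sigma_{m+1}}),\qquad B(x)=\sum_{z\in\mathbb Z^d}e^{-\beta|x+z|}.
$$

Let $s^2$ be the average of $B$ over the sites. Let $\lambda_q$ be its Fourier eigenvalues, normalized by $\lambda_0=1$.

We consider three ensembles, each with a parameter $v$, and write $\mathbb E$ for the disorder average.

- **Independent:** the cities are independent and uniform on the sites, and $v=1$.
- **Uniform:** every site holds exactly $N/M$ cities, and $v=0$.
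- **Dilute:** the cities occupy a uniformly random set of $N<M$ sites, and $v=1-N/M$.

**Theorem.** *Fix $d\ge1$ and $a_0\ge1$, and put $\eta=(2d+5)^{-2}$. Suppose that $1\le\beta\le a_0M^{1/d}$ and that $\rho=N/\beta^d$ exceeds a constant $\rho_0(d,a_0)$. In the dilute ensemble suppose also that $v\ge\rho^{-\eta}$. Then*

$$
\mathbb E\log Z=\log N!+2N\log s-\frac12\sum_{q\ne0}\log\frac{1+\lambda_q}{1-\lambda_q}+v\sum_{q\ne0}\frac{\lambda_q}{1+\lambda_q}+O(\mathcal E),\tag{1}
$$

*where $\mathcal E=\beta^d\rho^{-\eta}+\log^2N$ and the implied constant depends only on $d$ and $a_0$.*

The first sum is the fluctuation term of [3], and the second comes from the quenched disorder. We shall see that together they have order $\beta^d$. They therefore dominate the error once $\rho$ is large and $\beta^d\gg\log^2N$. In particular, $\rho$ may stay fixed as $N\to\infty$.

From now on we multiply all lengths by $\beta$. The torus has volume $V=\beta^d$, the cities have density $\rho$, and the lattice spacing is $a\le a_0$. An integral over sites means the uniform measure of total mass $V$. Positive constants $c,C$ depend only on $d$ and $a_0$.

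Let $K=B/\int B$, and let $K_k$ be its $k$-fold convolution. Then $K\le C$ and $K(0)\ge c$, and the triangle inequality gives

$$
K_k(x)\le e^{|x-y|}K_k(y).\tag{2}
$$

In the continuum, $\lambda_q=(1+|q|^2)^{-(d+1)/2}$ with $q\in2\pi\beta^{-1}\mathbb Z^d$. By Poisson summation $\lambda_q>0$ on the lattice too, so $K_k$ is largest at the origin. Keeping only steps in $[-a_0,a_0]^d$ gives $1-\lambda_q\ge c\min(|q|^2,1)$ in the Brillouin zone. Since $\sum_q\lambda_q=VK(0)$,

$$
T_k:=\sum_{q\ne0}\lambda_q^k=VK_k(0)-1\le\sum_{0<|q|\le1}e^{-ck|q|^2}+CVe^{-ck}\le CVk^{-d/2}.\tag{3}
$$

Thus both sums in (1) are $O(V)$. Their combined contribution is at most $-T_2/2\le\frac12-cV$.

Define

$$
S_q=\frac{1+\lambda_q}{1-\lambda_q},\qquad\omega_q=\frac{\lambda_q}{1+\lambda_q},\qquad w(x)=\frac1V\sum_{q\ne0}\omega_qe^{iq\cdot x}.
$$

The function $w$ is bounded, and we also write $w$ for convolution with it. The disorder enters through

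$$
g=\rho^{-1/2}\Big(\sum_i\delta_{x_i}-\rho\Big),\qquad g_q=N^{-1/2}\sum_ie^{iq\cdot x_i},\qquad
\mathcal Q=(g,wg)=\sum_{q\ne0}\omega_q|g_q|^2 .
$$

For $q\ne0$, $\mathbb E|g_q|^2$ equals $1$, $0$ and $(M-N)/(M-1)$ in the three ensembles. So the theorem is the statement $\mathbb E\mathcal R=O(\mathcal E)$, where

$$
\hat Z=\frac{Z}{N!\,s^{2N}},\qquad\mathcal R=\log\hat Z-\mathcal Q+\frac12\sum_{q\ne0}\log S_q .
$$

We use two small scales and one integer,

$$
\delta=\rho^{-1/(2d+4)},\qquad\epsilon=\delta^{1/(2d+4)},\qquad r=\lceil\epsilon^{-2}\rceil .
$$

Note that $(\epsilon V+1)\log^2\rho\le C\mathcal E$. Divide the sites by a grid into *blocks* $\Delta$ of side comparable to $\epsilon$. Subdivide these into *cells* $\square$ of side comparable to $\delta$. In either case use single sites if $a$ exceeds the scale. Blocks have diameter at most $C\epsilon$ and measure between $c\epsilon^d$ and $C$, and cells satisfy the same bounds with $\delta$. Let $M_b\le CV\epsilon^{-d}$ be the number of blocks, and let $\Pi$ project onto functions constant on blocks.

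Write $n_\Delta$ and $n_\square$ for the numbers of cities. A block is *regular* if each of its cells has $|n_\square-\rho|\square||\le\delta\rho|\square|$. Also *mark* each city independently with probability $\delta$, and let $m_\square$ count the marked cities in a cell. Rare regions are measured by

$$
b=\sum_{\Delta\ {\rm irregular}}(n_\Delta+\rho)^2,\qquad
\Xi=\sum_\square\big((1-\delta)\delta\rho|\square|-m_\square\big)_+ .
$$

We have $\delta^{d+3}\rho\ge\rho^{1/3}$. By Chernoff bounds, which also hold without replacement [15], each of these counts deviates from its mean by a fraction $\delta/4$ with probability at most $Ce^{-c\rho^{1/3}}$. Cauchy–Schwarz then gives, in each ensemble,

$$
\mathbb Eb+\mathbb E\,\Xi\le C\epsilon V.\tag{4}
$$

## III. Fluctuations

We first allow any number $\nu(\pi)$ of cycles, and set

$$
Y_\theta=\frac{V^N}{N!}\sum_\pi\theta^{\nu(\pi)}\prod_iK(x_i-x_{\pi i}),
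$$

where $\pi$ runs over all permutations. The coefficient of $\theta$ is $\hat Z/N$. Averages with these weights are written $\langle\cdot\rangle$, and other auxiliary averages are written $\mathrm E$.

### A. The Permanent

**Lemma 1.** *Every configuration has $Y_1\ge1$. In each ensemble,*

$$
\mathbb E[\log Y_1-\mathcal Q]\ge-\frac12\sum_{q\ne0}\log(1-\lambda_q^2)-C\mathcal E .
$$

*Proof.* Let $\phi=\phi_1+i\phi_2$, where $\phi_1,\phi_2$ are independent real Gaussian fields of covariance $K/2$. Wick's theorem gives

$$
Y_1=\frac{V^N}{N!}\,\mathrm E\prod_i|\phi(x_i)|^2 .
$$

Given the constant mode $\phi_0$, circular symmetry shows that $\prod_i\phi(x_i)$ has mean $\phi_0^N$. Since $\mathrm E|\phi_0|^{2N}=N!V^{-N}$, Jensen's inequality gives $Y_1\ge1$.

For the second claim take a Gaussian trial law with independent modes. Give $\phi_1$ mean $\sqrt\rho+h$, where $h=wg$, and mode variances $\omega_q/2$. Give $\phi_2$ mean zero and mode variances $\omega_q'/2$, where $\omega_q'=\lambda_q/(1-(1-\delta)\lambda_q)$. The relative entropy of this law is at most

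$$
N+\sum_{q\ne0}\frac{\omega_q^2}{\lambda_q}|g_q|^2+\frac12\sum_q\Big[\omega_q'-\omega_q+\log(1+\lambda_q)+\log\big(1-(1-\delta)\lambda_q\big)\Big].\tag{5}
$$

Labeling the cities at random, we claim that

$$
\mathbb E\,h(x_1)^6\le C,\qquad V\,\mathbb E\,h(x_1)^2\le\sum_{q\ne0}\omega_q^2\,\mathbb E|g_q|^2+CV/\rho.\tag{6}
$$

In the uniform ensemble $h=0$. Otherwise write $\sqrt\rho\,h(x_1)=w(0)+\sum_{j>1}w(x_1-x_j)$, and note that $w$ has mean zero and mean square $V^{-2}\sum_{q\ne0}\omega_q^2$. For independent cities, (6) follows from additivity of the variance and Rosenthal's inequality.

In the dilute ensemble the sum has mean $O(1)$. Its variance is at most $N\frac{M-N}{M-2}\frac M{M-1}$ times that mean square. Its sixth moment is at most that for sampling with replacement [15]. This proves (6).

Put $z_i=\phi(x_i)/\sqrt\rho-1$, and use the elementary inequality

$$
\log|1+z|^2\ge{\rm Re}(2z-z^2)-C|z|^3-1_{|z|>1/2}\,\big|\log({\rm Im}\,z)^2\big| .
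$$

Averaged over the trial law and the disorder, $|z_i|^6$ has mean at most $C(\delta\rho)^{-3}$. Also, ${\rm Im}\,z_i$ is a centered Gaussian with variance between $c/\rho$ and $1$. By Cauchy–Schwarz, the last two terms cost at most $CN(\delta\rho)^{-3/2}\log\rho\le C\epsilon V$ in total. Up to this error, the trial mean of $\sum_i\log|\phi(x_i)|^2$ is at least

$$
N\log\rho+2\mathcal Q-\frac1\rho\sum_ih(x_i)^2+\frac12\sum_q(\omega_q'-\omega_q).\tag{7}
$$

The Gibbs variational principle bounds $\log\mathrm E\prod_i|\phi(x_i)|^2$ below by this trial mean minus (5). By (6), the coefficient of $\mathbb E|g_q|^2$ is $2\omega_q-\omega_q^2-\omega_q^2/\lambda_q=\omega_q$. The terms $N\log\rho-N$ cancel $\log(V^N/N!)$ up to $O(\log N)$. The logarithms at $q=0$ contribute at least $-C$. Finally, by (3), removing $\delta$ from the other logarithms costs at most

$$
\sum_k\frac{T_k}k\big(1-(1-\delta)^k\big)\le CV\sqrt\delta.\qquad\blacksquare
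$$

### B. The Cost of a Single Cycle

**Lemma 2.** *For every configuration, with $\Theta=\epsilon V+b+1$,*

$$
\log\hat Z=\log Y_1+\sum_{q\ne0}\log(1-\lambda_q)+O(\Theta\log^2\rho+\log N).
$$

*Proof.* We compute $\langle\nu\rangle=\theta\,\partial_\theta\log Y_\theta$ for $\rho^{-2}\le\theta\le1$, and then compare $Y_{\rho^{-2}}$ with $\hat Z$.

*Step 1: an exchange of links.* Let $\psi_{ij}=1/|\Delta|$ if cities $i$ and $j$ lie in the same block $\Delta$, and $\psi_{ij}=0$ otherwise. Thus $\psi_{ij}\le C\epsilon^{-d}$. Let $\ell_i$ be the length of the cycle through $i$, and define

$$
\Gamma=\sum_{i:\,\ell_i\le\rho^2}\frac1{\ell_i}\sum_j\psi_{ij},\qquad
F_k=\sum_{j:\,\ell_j>k}\psi_{j,\pi^kj},\qquad
F_k'=\sum_{j:\,\ell_j>k+r}\psi_{j,\pi^kj}.
$$

We have $\nu=\sum_i1/\ell_i$, and at most $V/\rho$ cycles are longer than $\rho^2$. The definition of a regular block therefore gives

$$
|\Gamma/\rho-\nu|\le\delta\nu+V/\rho+Cb.\tag{8}
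$$

Split $\Gamma=\Gamma_{\rm same}+\Gamma_{\rm other}$, according to whether $j$ lies on the cycle of $i$. Suppose it does not, and that $\ell_i=k$. Exchanging the successors of $i$ and $j$ merges their cycles and produces a permutation $\pi'$ with $i=\pi'^kj$. This is a bijection onto the pairs $(\pi',j)$ in which the cycle of $j$ is longer than $k$. By (2), the link weights change by a factor $e^{O(\epsilon)}$ when $\psi_{ij}\ne0$. Hence

$$
\langle\Gamma_{\rm other}\rangle=\theta e^{O(\epsilon)}\sum_{k\le\rho^2}\frac{\langle F_k\rangle}k.\tag{9}
$$

Both $F_k$ and $\Gamma_{\rm same}$ are at most $CN\epsilon^{-d}$. So (8), (9) and $Y_1\ge1$ give the preliminary bounds

$$
\langle\nu\rangle\le C(b+V\epsilon^{-d}\log\rho),\qquad\log Y_\theta\ge-C(\delta N+b\log\rho).\tag{10}
$$

Separating the pairs that are at most $r$ steps apart along their cycle also gives

$$
\Gamma_{\rm same}+\sum_{r<k\le\rho^2}\frac{F_k}k\le2\sum_{r<k\le\rho^2}\frac{F_k'}k+Cr\epsilon^{-d}\nu.\tag{11}
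$$

Here we used that a cycle of length $\ell$ contributes to $F_k-F_k'$ for at most $r$ values of $k>r$, each with $\ell/k\le2$.

*Step 2: comparison with random walks.* Draw $\pi$ with the weights of $Y_\theta$. Move each city to an independent uniform point of its cell, and relabel the cities at random. Call the resulting law of the permutation and the positions $y$ $\tilde P$. These operations do not change $F_k$ or $F_k'$. By (2), the density of $\tilde P$ is at most

$$
e^{C\delta N}\,\frac{V^N}{N!^2\,Y_\theta}\prod_\square\frac{n_\square!}{|\square|^{n_\square}}\prod_iK(y_i-y_{\pi i}).
$$

Define a reference law $P_*$ as follows. Put $\vartheta=VK(0)$, and give $\pi$ probability $\vartheta^{\nu(\pi)}/\vartheta^{(N)}$, where $\vartheta^{(N)}=\vartheta(\vartheta+1)\cdots(\vartheta+N-1)$. On each cycle, place the smallest label uniformly and the following labels by independent steps of law $K$. Since $K\le K(0)$, the density of $P_*$ is at least $\prod_iK(y_i-y_{\pi i})/\vartheta^{(N)}$.

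Now $\vartheta^{(N)}/N!\le e^{CV\log\rho}$, and Stirling's bounds give

$$
\log\Big[\frac{V^N}{N!}\prod_\square\frac{n_\square!}{|\square|^{n_\square}}\Big]\le\sum_\square n_\square\log\frac{n_\square}{\rho|\square|}+CV\delta^{-d}\log\rho\le C(\delta N+b).
$$

With (10), this shows that $d\tilde P/dP_*\le e^H$, where $H=C(\delta N+b\log\rho)$.

Given $\pi$, list the points cycle by cycle, in the order in which $P_*$ generates them. Let $X_t$ depend on $\pi$ and the first $t$ points, with $|X_t|\le C\epsilon^{-d}$. Fix $k\le r$, and let $\bar X_t$ be the $P_*$ mean of $X_t$ given $\pi$ and the first $t-k$ points.

In each residue class of $t$ modulo $k$, the $X_t-\bar X_t$ are martingale differences. The Azuma–Hoeffding bound and Hölder's inequality give

$$
\log\mathrm E_*\exp\Big(\zeta\sum_t(X_t-\bar X_t)\Big)\le C\zeta^2r\epsilon^{-2d}N
$$

for every real $\zeta$. Changing measure, applying Jensen's inequality and optimizing over $\zeta$, we obtain

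$$
\Big|\tilde{\mathrm E}\sum_t(X_t-\bar X_t)\Big|\le C\epsilon^{-d}\sqrt{rNH}\le C\epsilon^{-d-1}\big(\sqrt\delta N+H/\sqrt\delta\big)\le C\rho\Theta.\tag{12}
$$

*Step 3: counting cycles.* Let $k\le r$. The sum $F_k$ has at least $N-k\nu$ terms whose $k$ steps avoid the closing link of their cycle, and at most $k\nu$ other terms. By (2), each term of the first kind has conditional mean $K_k(0)+O(\epsilon)$. By (10), $r\epsilon^{-d}\langle\nu\rangle\le C\rho\Theta$. So (12) gives

$$
\langle F_k\rangle/\rho=T_k+O(\Theta)\qquad(k\le r).
$$

Let $k>r$. The two points in a term of $F_k'$ are $k$ or $\ell_j-k$ places apart in the list, and both numbers exceed $r$. Assign the term to the later point. Each point receives at most two terms, and each term has mean at most $K_r(0)$ given the list up to $r$ places earlier. So (12) and (3) give

$$
\langle F_k'\rangle/\rho\le2(1+T_r)+C\Theta\le C\Theta\qquad(k>r).
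$$

Insert these estimates in (8), (9) and (11). Since $\sum_{k>r}T_k/k\le C\epsilon V$, the result is

$$
\langle\nu\rangle=-\theta\sum_{q\ne0}\log(1-\lambda_q)+O(\Theta\log\rho).
$$

Integrating from $\theta_0=\rho^{-2}$ to $1$,

$$
\log Y_1-\log Y_{\theta_0}=-\sum_{q\ne0}\log(1-\lambda_q)+O(\Theta\log^2\rho).\tag{13}
$$

*Step 4: patching.* Order the blocks so that consecutive blocks are adjacent. Join the cities in one chain, block by block. For any $\pi$, some $\nu(\pi)-1$ edges $e$ of the chain connect its cycles in a tree. Exchanging successors across these edges, in the order of the chain, produces a single cycle.

By (2), each exchange multiplies the link weights by at least $e^{-2|e|}$. The final cycle and the set of edges determine $\pi$. Therefore

$$
\theta_0\hat Z/N\le Y_{\theta_0}\le(\theta_0\hat Z/N)\prod_e\big(1+\theta_0e^{2|e|}\big).
$$

An edge that skips $j$ empty blocks has length at most $C(1+j)$. Empty blocks are irregular, and each is skipped at most once. The logarithm of the product is thus at most $C(N\theta_0+b)\le C\Theta$. With (13), this proves the lemma. $\blacksquare$

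Lemmas 1 and 2, together with (4), give the lower bound in all three ensembles:

$$
\mathbb E\mathcal R\ge-C\mathcal E.\tag{14}
$$

### C. The Upper Bound

Let $P$ be the independent ensemble, with its marks. The annealed average of $Z$ is dominated by configurations with unusually large density fluctuations. The next lemma suppresses them with a Gaussian weight.

**Lemma 3.** *For $0\le A\le\epsilon^{-d-1}$, put $G_A=(1+A)^{M_b/2}e^{-A\|\Pi g\|^2/2}$. Then*

$$
\mathrm E_P\big[G_Ae^{\mathcal R-\Xi}\big]\le e^{C\mathcal E}.
$$

*Proof.* Let $W=2w+A\Pi$. This is a nonnegative trace class operator with $W(x,x)\le C/\delta$. Bounding the closing link of the path by $K(0)$ gives

$$
\mathrm E_P\big[\hat Ze^{-(g,Wg)/2-\Xi}\big]\le VK(0)\,\mathrm E_{\rm walk}\,e^{-(g,Wg)/2-\Xi}.\tag{15}
$$

On the right, the cities are the first $N$ points of a walk $\xi_t$ with step law $K$ and a uniform starting point. We continue the walk and its marks beyond time $N$. If $\varphi$ is a real Gaussian field of covariance $W/\rho$, then

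$$
e^{-(g,Wg)/2}=\mathrm E_\varphi\exp\Big(i\sum_{t\le N}\varphi(\xi_t)-i\rho\int\varphi\Big).
$$

*Step 1: independent bridges.* Fix $\varphi$, and condition on the marked times and positions $y_1,y_2,\dots$. The pieces of the walk between marks are then independent bridges. For a bridge of $\tau$ steps, let $\Sigma$ be the sum of $\varphi$ over its $\tau-1$ interior points. Let $\Sigma'$ be a conditionally independent copy. Then

$$
|\mathrm Ee^{i\Sigma}|\le\chi:=\tfrac12\big(1+\mathrm E\cos(\Sigma-\Sigma')\big),\qquad\tfrac12\le\chi\le1 .
$$

Let $u(y)$ be the mean of $1-\chi$ for a bridge starting at $y$. This mean is taken over the endpoint and over $\tau$, which is geometric with mean $1/\delta$.

Since $(1-u)e^u\le1$, the products $\prod_{j\le n}\chi_je^{u(y_j)}$ form a supermartingale, where at stage $n$ the first $n+1$ marks are known. Stop it at $J$, the number of marks up to time $N$. Since $\chi_J\ge\frac12$,

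$$
\mathrm E\Big[\prod_{j<J}\chi_j\,\exp\sum_{j\le J}u(y_j)\Big]\le2 .
$$

The joint density of the two bridges depends on $y$ through their two first steps and one denominator $K_\tau$. So (2) gives $u(y)\le e^{3|y-y'|}u(y')$. Summing cell by cell and using $0\le u\le1$,

$$
\sum_{j\le J}u(y_j)\ge U(\varphi)-\Xi,\qquad U(\varphi):=(1-C\delta)\,\delta\rho\int u .
$$

Consequently,

$$
\mathrm E_{\rm walk}\,e^{-(g,Wg)/2-\Xi}\le2\,\mathrm E_\varphi e^{-U}.\tag{16}
$$

*Step 2: Gaussian domination.* We can write $U=\int(1-\cos L(\varphi))\,d\mu(L)$. Here $\mu$ is a finite positive measure on the linear forms $L=\Sigma-\Sigma'$. Expanding the exponential shows that $e^{-U}$ is a positive mixture of functions $e^{iL'}$ with $L'$ linear. For Gaussian $\varphi$,

$$
|\mathrm E_\varphi e^{\zeta L+iL'}|=e^{\zeta^2{\rm Var}L/2}\,\mathrm E_\varphi e^{iL'}\qquad(\zeta\in\mathbb R).
$$

Under the law tilted by $e^{-U}$, it follows that $\mathrm E_Ue^{\zeta L}\le e^{\zeta^2{\rm Var}L/2}$. Hence $\mathrm E_UL^4\le C({\rm Var}L)^2\le C\tau^4(\delta\rho)^{-2}$.

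Put $U_2=\frac12\int L^2d\mu$. Jensen's inequality gives

$$
\log\frac{\mathrm E_\varphi e^{-U}}{\mathrm E_\varphi e^{-U_2}}\le\mathrm E_U(U_2-U)\le C\delta N\,\delta^{-4}(\delta\rho)^{-2}\le C\delta V,\tag{17}
$$

where the last step uses $\delta^6\rho\ge1$.

*Step 3: the quadratic form.* By translation invariance, $U_2=\frac\rho2(\varphi,\tilde S\varphi)$ with $\tilde S$ diagonal in Fourier modes. Therefore $\mathrm E_\varphi e^{-U_2}=\det(1+W\tilde S)^{-1/2}$. Taking $\xi_0=0$ and $\Sigma=\sum_{0<t<\tau}e^{iq\cdot\xi_t}$, the eigenvalues are

$$
\tilde S_q=(1-C\delta)\,\delta\,\Big(\mathrm E|\Sigma|^2-\mathrm E\big|\mathrm E[\Sigma\mid\tau,\xi_\tau]\big|^2\Big).
$$

For $q\ne0$ and fixed $\tau$,

$$
\mathrm E|\Sigma|^2=\sum_{0<t,t'<\tau}\lambda_q^{|t-t'|}\ge(\tau-1)S_q-2(1-\lambda_q)^{-2}.
$$

To bound the conditional mean of $e^{iq\cdot\xi_t}$, pair $j=\min(t,\tau-t)$ steps before time $t$ with $j$ steps after it. Exchanging the steps of a pair preserves the law of the walk and its endpoint. The average of $e^{iq\cdot\xi_t}$ over all such exchanges has mean square $((1+\lambda_q^2)/2)^j$. Summing norms over $t$ gives $\|\mathrm E[\Sigma\mid\tau,\xi_\tau]\|_2\le C/(1-\lambda_q)$. Thus

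$$
\tilde S_q\ge\Big(1-\frac{C\delta}{1-\lambda_q}\Big)S_q.\tag{18}
$$

*Step 4: the determinant.* Call $q$ *low* if $1-\lambda_q<\epsilon^2$. The number of low modes is $n_*\le1+CT_r\le1+C\epsilon V$. The nonzero low modes satisfy

$$
\sum\log S_q\le2\sum_k\frac{\min(C\epsilon V,T_k)}k\le C\epsilon V\log\rho .
$$

Let $S^\circ$ equal $1$ on low modes and $S_q$ on the others. Let $W^\circ\le W$ be obtained by deleting the low modes from $w$. Since $1+2\omega_qS_q=S_q$, we have the exact factorization

$$
1+W^\circ S^\circ=(1+A\Pi)S^\circ .
$$

The function $\log\det(1+X)$ is increasing, concave and subadditive on nonnegative operators. Also $\|W^\circ\|\le1+A$. So (18) gives

$$
\begin{aligned}
\log\det(1+W\tilde S)&\ge(1-C\delta\epsilon^{-2})\big[\log\det(1+W^\circ S^\circ)-n_*\log(2+A)\big]\\
&\ge M_b\log(1+A)+\sum_{q\ne0}\log S_q-C\mathcal E .
\end{aligned}
$$

Finally, $(g,Wg)/2=\mathcal Q+A\|\Pi g\|^2/2$. Combining this with (15), (16) and (17) proves the lemma. $\blacksquare$

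## IV. Independent Cities and the Continuum

Take $A=0$ in Lemma 3. Jensen's inequality gives $\mathbb E(\mathcal R-\Xi)_+\le\log(1+e^{C\mathcal E})$. With (4) and (14), we obtain

$$
\mathbb E|\mathcal R|\le C\mathcal E .
$$

This proves the theorem for independent cities. It also shows that, with $\mathcal Q$ in place of its mean, the formula holds for typical individual samples.

In the continuum, $s^2=\kappa_d/\beta^d$ with $\kappa_d=\int_{\mathbb R^d}e^{-|x|}dx$. The sums in (1) may be replaced by integrals at a cost $O(\log2\beta)$. For $\sum\omega_q$ this follows from Poisson summation, because $\omega_q$ is smooth in $q$ with integrable derivatives.

For $\frac12\sum\log S_q=\sum_{k\ {\rm odd}}T_k/k$, let $K_k^\infty$ be the $k$-step density on $\mathbb R^d$. It is a radially decreasing probability density, so

$$
T_k-VK_k^\infty(0)=V\sum_{z\ne0}K_k^\infty(\beta z)-1=O(1).
$$

Use this for $k\le\beta^2$. For larger $k$, bound both $T_k$ and $VK_k^\infty(0)$ by $CVk^{-d/2}$.

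We conclude that, for $1\le\beta\le(N/\rho_0)^{1/d}$,

$$
\mathbb E\log Z=\log N!+N\log\frac{\kappa_d}{\beta^d}-c_d\beta^d+O(\mathcal E),\tag{19}
$$

where

$$
c_d=\int\frac{d^dq}{(2\pi)^d}\Big[\frac12\log\frac{1+\lambda}{1-\lambda}-\frac\lambda{1+\lambda}\Big]>0,\qquad\lambda=(1+|q|^2)^{-(d+1)/2}.
$$

In one dimension, $c_1=\sqrt2/2-\sqrt2/4=\sqrt2/4$. In two dimensions, substituting $y=(1+|q|^2)^{-1/2}$ and integrating the first term by parts gives

$$
2\pi c_2=\frac32\int_0^1\frac{dy}{1+y^2+y^4}-\int_0^1\frac{dy}{1+y^3}=\frac38\log3-\frac13\log2+\frac\pi{24\sqrt3}.
$$

The mean path length on the unit torus is $\bar D(\beta)=-\partial_\beta\mathbb E\log Z$. Let $0<\zeta\le1$, with $(1+\zeta)\beta$ in the range of (19). Taking a difference of (19) gives

$$
\frac1{\zeta\beta}\int_\beta^{(1+\zeta)\beta}\Big(\bar D(\beta')-\frac{dN}{\beta'}\Big)d\beta'=d\,c_d\,\beta^{d-1}\Big[1+O\Big(\zeta+\frac{\mathcal E}{\zeta\beta^d}\Big)\Big].
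$$

In this averaged sense, the length at $\beta=tN^{1/d}$ is $N^{1-1/d}(d/t+d\,c_dt^{d-1}+\cdots)$. The fluctuation term has the scaling of the optimum in every dimension.

## V. Coarse and Fully Occupied Regimes: $N\ge M$

By (14), only the upper bound remains for the other two ensembles. We compare each with a law $P'$ that first draws the block counts and then places randomly labeled cities independently within their blocks. The Chernoff argument for (4) applies to both laws $P'$ used below. It suffices to check three conditions, for some $A$ allowed in Lemma 3:

1. $\mathbb E\log Y_1\le\mathrm E'\log Y_1$.
2. $\mathrm E'(\Pi g,w\Pi g)\le\mathbb E\mathcal Q+C\mathcal E$.
3. $\mathrm E'\log\big(G_A^{-1}\,dP'/dP\big)\le C\mathcal E$.

Indeed, condition 3, Lemma 3 and Jensen's inequality give $\mathrm E'\mathcal R\le C\mathcal E$. Given the counts, $g$ has mean $\Pi g$ under $P'$. Within a block, $w(0)-w(x-y)\le K(0)-K(x-y)\le C\epsilon$. Conditional independence therefore gives

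$$
\mathrm E'\mathcal Q\le\mathrm E'(\Pi g,w\Pi g)+C\epsilon V .
$$

Conditions 1 and 2, with Lemma 2, now give $\mathbb E\mathcal R\le\mathrm E'\mathcal R+C\mathcal E\le C\mathcal E$.

For condition 1 we use the formula

$$
\log Y_1=\log\frac{V^N}{N!}+\log\mathrm E\prod_x|\phi(x)|^{2n_x}.
$$

By Hölder's inequality, this is convex in the occupation numbers $n_x$ at fixed $N$.

In the uniform ensemble, $\bar n_\Delta=\rho|\Delta|$ is an integer. Take $A=\epsilon^{-d-1}$ and $n_\Delta=\bar n_\Delta+k_\Delta$. Draw the integers $k_\Delta$ independently with weights

$$
\exp\big(-(1+A)k^2/2\bar n_\Delta\big),\qquad|k|\le\sqrt{\bar n_\Delta/A}\,\log\rho,
$$

and condition on $\sum_\Delta k_\Delta=0$.

By symmetry, every site has mean occupation $N/M$, so convexity gives condition 1. Condition 2 holds because $(\Pi g,w\Pi g)\le\|\Pi g\|^2\le M_bA^{-1}\log^2\rho$.

For condition 3, the weights in a block sum to at least $(1-C/A)\sqrt{2\pi\bar n_\Delta/(1+A)}$, by Poisson summation and a Gaussian tail bound. Before conditioning, $\sum k_\Delta$ is symmetric, unimodal and supported in $[-N,N]$. It therefore vanishes with probability at least $1/(2N+1)$.

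Under $P$, the probability of given counts is at least the product of the corresponding Poisson probabilities. In our range, each of these is at least $(2\pi\bar n_\Delta)^{-1/2}\exp(-k_\Delta^2/2\bar n_\Delta-C/A)$. Hence

$$
dP'/dP\le(2N+1)\,e^{CM_b/A}\,G_A .
$$

Since $M_b/A\le C\epsilon V$, this proves the theorem for the uniform ensemble.

Two cases bear on [3]. With $N^\alpha$ cities per site, $0<\alpha<1$, and fixed spacing $a$, the fluctuation term has order $N^{1-\alpha}$, as anticipated there. The error is $O(N^{1-\alpha-\alpha\eta}+\log^2N)$. With $N=M$, the same formula holds once $a$ is small. The failure found in [3] for nearest neighbor links corresponds to $\rho$ of order one.

## VI. Dilute Lattice Regime: $N<M$

Put $p=N/M=1-v$ and $A=p/v$. Since $v\ge\rho^{-\eta}\ge\epsilon$, this value of $A$ is allowed. Let $P'$ have the same block counts as the dilute ensemble.

We use Hoeffding's comparison of sampling with and without replacement [15]. In each block, draw $n_\Delta$ sites with replacement, and complete the set of distinct sites at random to a set of size $n_\Delta$. This set is uniform. Given the set, each of its sites has been drawn once on average, so convexity gives condition 1. Condition 2 follows from Jensen's inequality, because $g$ has conditional mean $\Pi g$ in the dilute ensemble too.

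For condition 3, let $M_\Delta$ be the number of sites in a block. Then

$$
\log\frac{dP'}{dP}=\sum_\Delta f_{M_\Delta}(n_\Delta)-f_M(N),\qquad f_m(n)=\sum_{j=0}^{n-1}\log(1-j/m).
$$

Put $I(x)=\int_0^x\log(1-y)\,dy$, so that $f_M(N)\ge MI(p)$. Write $\bar n=pm$ and $n=\bar n+k$. We claim that

$$
f_m(n)\le mI(p)+k\log v-\frac{Ak^2}{2\bar n}+\frac12\log(1+A)+\frac C{v^3\sqrt{\bar n}}\Big(1+\frac{|k|^3}{\bar n^{3/2}}\Big).
$$

For $|k|\le vm/2$, this follows by Taylor expansion of Stirling's bound

$$
f_m(n)\le mI(n/m)-\tfrac12\log(1-n/m)+1/(12m).
$$

For larger $|k|$, the last term makes the right side of the claim nonnegative, while $f_m(n)\le0$.

Now sum over blocks. The terms in $I(p)$ cancel and the linear terms sum to zero. The next two terms sum to $\log G_A$. Since $\mathrm E'|k|^3\le C\bar n^{3/2}$, the remainder has mean at most $CM_bv^{-3}(\rho\epsilon^d)^{-1/2}\le C\epsilon V$. This gives condition 3 and completes the proof of the theorem. $\blacksquare$

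## VII. Conclusions

We have proved a single fluctuation formula for the site disordered TSP, valid when many cities lie within a thermal length.

- For uniform occupation, the determinant of [3] remains correct when the number of modes is proportional to $N$ and the spectral gap closes. This includes the intermediate regimes, and $N=M$ with long links.
- Random occupation adds the term $v\sum_{q\ne0}\lambda_q/(1+\lambda_q)$. On a dilute lattice it is linear in the fraction of empty sites.
- For the random Euclidean problem at $\beta=tN^{1/d}$ with small $t>0$, the annealed expression is wrong at order $N$. The leading discrepancy per city is $c_dt^d$.
- We do not reach zero temperature, which requires large $t$, and we do not obtain higher orders in $1/\rho$. The exponent $\eta$ has not been optimized. The correction to the length is proved only after averaging over a narrow range of temperatures.

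## Appendix: The Box

Let $d\ge2$ and $\beta=tN^{1/d}$, with $t$ fixed and small. Take independent uniform cities, and return to unscaled lengths. We show that the usual partition function in the unit box satisfies

$$
\mathbb E\log Z_{\rm box}=\mathbb E\log Z+o(N).
$$

With (19), this gives the formula in the introduction. The same conclusion holds on the torus with only shortest segments, whose partition function lies between $Z_{\rm box}$ and $Z$.

Box paths are the torus paths that cross no face, so $Z_{\rm box}\le Z$. Let $k$ count the face crossings of a torus path, and let $\bar k$ be its thermal average. Translation invariance, convexity in $\beta$ and (19) give

$$
\mathbb E\bar k\le\sqrt d\,\bar D(\beta)\le\frac{2\sqrt d}\beta\,\mathbb E\log\frac{Z(\beta/2)}{Z(\beta)}\le\frac{CN}\beta .
$$

Paths with $k\le2\bar k$ carry at least half the weight. Delete the crossing links of such a path. Their endpoints number at most $2k$, so they lie on a closed path in the box of length at most $Ck^{1-1/d}$ [16]. Add this closed path, doubling some of its links to make all degrees even. Then follow an Euler circuit and skip repeated visits.

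The result is a box path of length at most $D+Ck^{1-1/d}$. It differs from the original path in $O(k)$ links. Allowing for windings, starting point and direction, each box path arises at most $(CN)^{C(1+\bar k)}$ times. Hence

$$
\log Z\le\log Z_{\rm box}+C(1+\bar k)\log N+C\beta\,\bar k^{1-1/d}.
$$

By Jensen's inequality, the last two terms have mean $O(N^{1-1/d+1/d^2})=o(N)$.
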